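\documentclass{amsproc}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[top=30mm, bottom=30mm, left=29mm, right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\hgt}{ht}
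\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}

\begin{document}

\title{Equidistribution of critical points of modular parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soundararajan and Nelson asked whether the zeros of a newform of large level, projected to the modular curve of level one, are equidistributed for the hyperbolic measure. For the newform of an elliptic curve, these zeros are the critical points of the modular parametrization. We prove equidistribution for the Galois orbit of an arbitrary newform, under two conditions on the prime factors of the level. This gives an unconditional affirmative answer for (1) every newform with rational coefficients of almost every squarefree level, (2) almost all elliptic curves over $\Q$ ordered by height, and (3) almost all quadratic twists of any elliptic curve over $\Q$. The proof shows that Galois orbits of moderate height cannot concentrate on a modular curve of large level, and combines this with a large deviation estimate for the Atkin--Lehner group.
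\end{abstract}

\maketitle

\section{Introduction}

Let $Y_0(N) \coloneqq \Gamma_0(N) \backslash \bbH$ be the modular curve of level $N$, where $\bbH \coloneqq \{\tau = u+iv \in \C : v > 0\}$, and let $\mu_N$ be its hyperbolic probability measure. We abbreviate $Y \coloneqq Y_0(1)$ and $\mu \coloneqq \mu_1$. The projection $\pi_N \colon Y_0(N) \to Y$ has degree $\psi(N) \coloneqq N \prod_{p \mid N} (1+1/p)$. By a newform we mean a normalized holomorphic cuspidal newform with trivial character. The zeros of a newform $f$ of weight $k$ and level $N$ define a measure
\[
	\nu_f \coloneqq \frac{12}{k \psi(N)} \sum_{z \in Y_0(N)} \frac{\ord_z(f)}{e_z} \delta_z,
\]
where $e_z$ is the order of the stabilizer of $z$ in $\Gamma_0(N)/\{\pm I\}$. We write $\nu(\phi)$ for the integral of a function $\phi$ against a measure $\nu$. The valence formula says that $\nu_f(1) \le 1$, and that $1 - \nu_f(1)$ is the proportion of zeros lying at the cusps. For forms of level one, the work of Rudnick~\cite{Rudnick} and Holowinsky--Soundararajan~\cite{HS} determines the limit of these measures.

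\begin{theorem*}
	If $f$ runs through newforms of level $1$ and weight $k \to \infty$, then $\nu_f(\phi) \to \mu(\phi)$ for every $\phi \in C_c(Y)$.
\end{theorem*}

The theorem is deduced from the equidistribution of the mass $v^k |f|^2$, and Lester--Matom\"{a}ki--Radziwi{\l}{\l}~\cite{LMR} gave a rate of convergence. In 2010, Soundararajan asked for an analogue in the level aspect. Nelson~\cite[Remark 1.6]{Nelson} recorded the question in the following form: does $\pi_{N*} \nu_f$ equidistribute on $Y$ as $N \to \infty$? The corresponding statement for the mass was proved by Nelson~\cite{Nelson} for squarefree levels and by Nelson--Pitale--Saha~\cite{NPS} in general. As Nelson explains, however, Rudnick's deduction breaks down here. Equidistribution of mass controls the sum of $v^k |f|^2$ over a fiber of $\pi_N$, whereas Jensen's formula expresses the zeros in terms of the product over the fiber. To our knowledge, no published result answers the question for any sequence of newforms of fixed weight.

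The case of an elliptic curve $E/\Q$ of conductor $N$ has a geometric meaning. The modular parametrization $\Phi_E \colon X_0(N) \to E$ pulls back an invariant differential to a multiple of $f_E(\tau) \dd \tau$, where $f_E$ is the newform of $E$. Apart from a negligible contribution of elliptic points and cusps, the zeros of $f_E$ are therefore the critical points of $\Phi_E$. These points were introduced by Mazur--Swinnerton-Dyer~\cite{MSD}, who related them to the analytic rank of $E$, and were studied computationally by Delaunay~\cite{Delaunay} and Chen~\cite{Chen}.

In this article we answer the question for almost all elliptic curves. This follows from a result that applies to every newform whose level has sufficiently many prime factors. Let $K_f$ be the coefficient field of $f$, and put
\[
	\overline{\nu}_f \coloneqq \frac{1}{[K_f : \Q]} \sum_{\sigma \colon K_f \to \C} \nu_{f^\sigma},
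\]
so that $\overline{\nu}_f = \nu_f$ when $f$ has rational coefficients. Let $\omega(N)$ be the number of primes dividing $N$. For a negative discriminant $D$, let $\omega_D(N)$ be the number of primes $p \mid N$ with $\left(\frac{D}{p}\right) = -1$.

\begin{theorem}\label{thm:main}
Let $f$ run through a sequence of newforms, of weight $k$ and level $N$, such that
\begin{enumerate}
	\item[(a)] $\omega(N) \ge c \log \log (kN)$ for some constant $c > 0$, and
	\item[(b)] $\omega_D(N) \to \infty$ for each fixed negative discriminant $D$.
\end{enumerate}
Then, for every $\phi \in C_c(Y)$, we have
\begin{align}\label{eq:main}
	\overline{\nu}_f(\phi \circ \pi_N) - \overline{\nu}_f(1) \mu(\phi) \longrightarrow 0.
\end{align}
If each $f$ has squarefree level or is attached to an elliptic curve over $\Q$, then also $\overline{\nu}_f(1) \to 1$, and hence $\pi_{N*} \overline{\nu}_f$ converges weakly to $\mu$.
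\end{theorem}

For fixed weight, conditions (a) and (b) hold along a set of levels of density one. They also hold for the conductors of almost all elliptic curves ordered by height, and of almost all quadratic twists of a given curve. It is essential here that the theorem has no exceptional forms, since elliptic curves account for a vanishing proportion of all newforms. We do not settle the question in full. Levels with few prime factors, such as prime levels, remain open, and when $K_f \neq \Q$ we treat the conjugates of $f$ only together.

The proof uses three properties of $\overline{\nu}_f$: it is Galois invariant, it is invariant under the Atkin--Lehner involutions, and its points have average height $O(\log(kN))$. In Section~\ref{sec:tools}, we show that Atkin--Lehner orbits are well distributed outside a very small set, and that a large Galois orbit of moderate height mostly avoids any such set. Playing large deviations against non-concentration is the scheme of Linnik's ergodic method (see Ellenberg--Michel--Venkatesh~\cite{EMV}). We obtain the non-concentration from an auxiliary modular form and the product formula. This device comes from the equidistribution of small points by Szpiro--Ullmo--Zhang~\cite{SUZ}, although our heights may tend to infinity and our curve varies. In Section~\ref{sec:proof}, we combine the two estimates with the isogeny theorem of Masser--W\"{u}stholz~\cite{MW} and with Duke's theorem~\cite{Duke} to prove Theorem~\ref{thm:main}. In Section~\ref{sec:applications}, we apply it to the three families above.

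\section{Two estimates on modular curves of large level}\label{sec:tools}

We use the model of $Y_0(N)$ over $\Q$ with function field $\Q(j(\tau), j(N\tau))$, and we view $\Qbar$ as a subfield of $\C$. A point $x \in Y_0(N)$ is the class of a pair $(E, C)$, where $E$ is an elliptic curve and $C$ is a cyclic subgroup of order $N$. We write $j(x) \coloneqq j(E)$. If $x$ is algebraic, then $h(x)$ denotes the absolute logarithmic Weil height of $j(x)$. Distances and areas are hyperbolic, and a disc in $Y_0(N)$ is the image of an open disc in $\bbH$. Implied constants are absolute unless indicated otherwise.

\subsection{Atkin--Lehner averages}

We write $d \parallel N$ if $d \mid N$ and $\gcd(d, N/d) = 1$. For such $d$, the Atkin--Lehner involution
\[
	w_d(E, C) \coloneqq \bigl(E/C[d], (C + E[d])/C[d]\bigr)
\]
is an isometry of $Y_0(N)$ defined over $\Q$. We have $w_d w_{d'} = w_{d * d'}$, where $d * d' \coloneqq dd'/\gcd(d,d')^2$. For $M \parallel N$, the projection $\pi_{N,M} \colon (E,C) \mapsto (E, C[M])$ onto $Y_0(M)$ commutes with $w_d$ for all $d \parallel M$.

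\begin{definition}
	The Atkin--Lehner average of level $M$ of a function $\phi$ on $Y$ is the function on $Y_0(M)$ given by
	\[
		\cA_M \phi \coloneqq 2^{-\omega(M)} \sum_{d \parallel M} \phi \circ \pi_M \circ w_d.
	\]
\end{definition}

We denote the norm of $L^s(\mu_M)$ by $\|\cdot\|_s$.

\begin{lemma}\label{lem:moments}
For each even $n \ge 2$, there is a constant $c_n$ such that
\[
	\|\cA_M \phi\|_n \le c_n 2^{-\omega(M)/4}
\]
for all $M \ge 1$ and all measurable $\phi \colon Y \to [-1,1]$ with $\mu(\phi) = 0$.
\end{lemma}

\begin{proof}
Let $q = p^a$ be a prime power coprime to $M$. The maps $\alpha \coloneqq \pi_{Mq,M}$ and $\beta \coloneqq \alpha \circ w_q$ both send $\mu_{Mq}$ to $\mu_M$. With $F \coloneqq \cA_M \phi$, we have
\begin{align}\label{eq:recursion}
	\cA_{Mq} \phi = \tfrac{1}{2} (F \circ \alpha + F \circ \beta).
\end{align}
For bounded functions $F_1, F_2$ on $Y_0(M)$, we have
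\[
	\mu_{Mq} \bigl( (F_1 \circ \alpha)(F_2 \circ \beta) \bigr) = \mu_M (F_1 \cdot \cT_q F_2),
\]
where $\cT_q$ is the average over the $\psi(q)$ cyclic isogenies of degree $q$. If $T_m$ denotes the sum over all subgroups of order $m$, then $\psi(q) \cT_q = T_q - T_{q/p^2}$, the last term being absent for $a = 1$. On the orthogonal complement of the constants in $L^2(\mu_M)$, the operator $T_{p^a}$ has norm at most $(a+1) p^{a(1/2 + 7/64)}$. This is the bound of Kim--Sarnak~\cite[Appendix 2]{Kim} on the cuspidal spectrum, and it is immediate on the Eisenstein spectrum.

Let $\Pi$ be the projection onto the constants. Then $\cT_q - \Pi$ has norm at most $2(a+1) q^{-25/64}$ on $L^2$, and at most $2$ on $L^1$ and $L^\infty$. By the Riesz--Thorin theorem, its norms on the spaces $L^{n/b}$ with $1 \le b \le n-1$ are bounded by a number $\eta_n(q)$ which is independent of $M$ and tends to $0$ as $q \to \infty$. For these $b$, H\"{o}lder's inequality gives
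\[
	\bigl| \mu_M (F^{n-b} \cdot \cT_q F^b) - \mu_M(F^{n-b}) \mu_M(F^b) \bigr| \le \eta_n(q) \|F\|_n^n.
\]
The product $\mu_M(F^{n-b}) \mu_M(F^b)$ vanishes for $b = 1$ and $b = n-1$, since $\mu_M(F) = 0$. For $2 \le b \le n-2$, it is at most $\|F\|_{n-2}^n$ in absolute value. Expanding the $n$-th power of \eqref{eq:recursion}, we obtain
\[
	\|\cA_{Mq} \phi\|_n^n \le \bigl(2^{1-n} + \eta_n(q)\bigr) \|\cA_M \phi\|_n^n + \|\cA_M \phi\|_{n-2}^n,
\]
where the last term is absent for $n = 2$.

We now argue by induction on $n$, with $c_0 \coloneqq 0$. Put $X(M) \coloneqq 2^{n\omega(M)/4} \|\cA_M \phi\|_n^n$. Since $2^{n/4} \cdot 2^{1-n} < 3/4$, there is a number $Q_n$ such that
\[
	X(Mq) \le \tfrac{3}{4} X(M) + 2^{n/4} c_{n-2}^n \qquad (q > Q_n).
\]
If all prime powers exactly dividing $M$ are at most $Q_n$, then trivially $X(M) \le 2^{nQ_n/4}$. Any level is obtained from one of these by adjoining prime powers $q > Q_n$ one at a time. Hence $X(M) \le \max(2^{nQ_n/4}, 2^{2+n/4} c_{n-2}^n)$ for all $M$.
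\end{proof}

\subsection{Integrality and size of modular forms}

For a modular form $g$ of weight $k$, we write $\|g\|(\tau) \coloneqq v^{k/2} |g(\tau)|$. We call $g$ \emph{integral} if the Fourier coefficients of $g|_k \gamma$ are algebraic integers for every $\gamma \in \SL_2(\Z)$. The $t$-th Fourier coefficient of $g$ at $i\infty$ is denoted by $a_t(g)$.

\begin{lemma}\label{lem:size}
Let $f$ be a newform of weight $k$ and level $L$, let $Ld \mid M$, and put $g(\tau) \coloneqq f(d\tau)$. Then $M^k g$ is integral, and $\sup \|g\| \le (kM)^{O(k)}$.
\end{lemma}

\begin{proof}
By a theorem of \v{C}esnavi\v{c}ius--Neururer--Saha~\cite[Theorem 1.3]{CNS}, for every prime $p$ and every isomorphism $\C \simeq \Qbar_p$, the Fourier coefficients of $f$ at any cusp have valuation at least $-\frac{k+1}{2} \mathrm{val}_p(L)$. Thus $L^k f$ is integral. For $\gamma \in \SL_2(\Z)$, write $\smat{d & 0 \\ 0 & 1} \gamma = \gamma' \smat{a & b \\ 0 & d'}$ with $\gamma' \in \SL_2(\Z)$ and $ad' = d$. Then
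\[
	(g|_k \gamma)(\tau) = d'^{-k} (f|_k \gamma') \left(\frac{a\tau + b}{d'}\right),
\]
which proves the first assertion.

For the second, it suffices to bound $\|f\|$. Every coset in $\Gamma_0(L) \backslash \SL_2(\Z)$ contains a matrix $\gamma$ whose lower left entry is a positive divisor of $L$ and whose lower right entry lies in $[1, L]$. If $|u| \le 1/2$, then $\gamma(u + i/2)$ has imaginary part in $[1/(8L^2), 2]$. Deligne's bound gives $|a_t(f)| \le t^k$, so the Fourier expansion at $i\infty$ shows that $\|f\| \le B$ at these points, where $B = (kL)^{O(k)}$. It follows that $\|f|_k \gamma\| \le B$ on the line $v = 1/2$ for every $\gamma \in \SL_2(\Z)$. Now $f|_k \gamma$ is a holomorphic function of $e^{2\pi i \tau/L}$ which vanishes at the origin. The Schwarz lemma therefore yields
\[
	\|f\|(\gamma \tau) \le B (2v)^{k/2} e^{-2\pi (v - 1/2)/L} \le (kL)^{O(k)} \qquad (v \ge 1/2),
\]
and every point of $\bbH$ is of the form $\gamma \tau$ with $v \ge 1/2$.
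\end{proof}

Let $\Delta$ be the normalized cusp form of weight $12$ and level one. The function $\|\Delta\| \max(1, |j|)$ is continuous and positive on $Y$, and it tends to infinity at the cusp. Hence
\begin{align}\label{eq:Delta}
	\|\Delta\|^{-1} \ll \max(1, |j|).
\end{align}

\begin{lemma}\label{lem:charpoly}
Let $g \neq 0$ be an integral modular form of weight $12m$ on $\Gamma_0(M)$ whose Fourier coefficients at $i\infty$ are rational. Then $U \coloneqq g/\Delta^m$ is a regular function on $Y_0(M)$ defined over $\Q$, and
\[
	\prod_{\gamma \in \Gamma_0(M) \backslash \SL_2(\Z)} (X - U \circ \gamma) = \sum_{i=0}^{\psi(M)} P_i(j) X^{\psi(M) - i},
\]
where each $P_i$ is a polynomial with integer coefficients of degree at most $mi$.
\end{lemma}

\begin{proof}
A modular function on $\Gamma_0(M)$ with rational Fourier coefficients lies in $\Q(j(\tau), j(M\tau))$ (see~\cite[Proposition 6.9]{Shimura}). The product is the characteristic polynomial of $U$ over $\Q(j)$. Its coefficients are holomorphic on $\bbH$, so they lie in $\Q[j]$. The coefficient $P_i(j)$ has a pole of order at most $mi$ at the cusp, and its Fourier coefficients are algebraic integers. Hence it lies in $\Z[j]$ and has the stated degree.
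\end{proof}

\subsection{Non-concentration of Galois orbits}

We first construct an integral form of weight $12$ that is very small on a prescribed union of discs.

\begin{lemma}\label{lem:auxiliary}
Let $M \ge 2$ and $R, T \ge 1$ be integers with $5RT^2 \le \psi(M)$, and let $\Omega \subset Y_0(M)$ be covered by $R$ discs of radius $1$. Then there is a nonzero integral form $g \in S_{12}(\Gamma_0(M))$, with rational Fourier coefficients at $i\infty$, such that
\[
	\sup_{Y_0(M)} \|g\| \le M^{O(1)}, \qquad \sup_{\Omega} \|g\| \le M^{O(1)} (2/3)^T.
\]
\end{lemma}

\begin{proof}
Let $n_2$ and $n_3$ be the numbers of elliptic points of order $2$ and $3$, and let $n_\infty \le \psi(M)$ be the number of cusps. The dimension formula gives
\[
	n \coloneqq \dim S_{12}(\Gamma_0(M)) = \frac{11}{12} \psi(M) + \frac{n_2}{4} + \frac{n_3}{3} - \frac{n_\infty}{2} \ge \frac{5}{12} \psi(M) > 2RT^2.
\]
Consider the forms
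\begin{align}\label{eq:traces}
	M^{12} \sum_{\sigma \colon K_f \to \C} a_t(f^\sigma) f^\sigma(d\tau),
\end{align}
where $f$ is a newform of weight $12$ and level $L$, $Ld \mid M$, and $1 \le t \le \psi(M)$. By the valence formula, an element of $S_{12}(\Gamma_0(M))$ is determined by its coefficients $a_1, \dots, a_{\psi(M)}$. The conjugates $f^\sigma$ are linearly independent, so $[K_f : \Q] \le \psi(M)$ and the matrix $(a_t(f^\sigma))_{t, \sigma}$ has rank $[K_f : \Q]$. Thus each $f^\sigma(d\tau)$ lies in the span of the forms \eqref{eq:traces}, and these span $S_{12}(\Gamma_0(M))$ by Atkin--Lehner theory~\cite{AtkinLehner}. We choose a basis $g_1, \dots, g_n$ among them. The $g_l$ have rational coefficients at $i\infty$. By Lemma~\ref{lem:size} they are integral, and $B \coloneqq \sum_l \sup \|g_l\| \le M^{O(1)}$.

Let $u_s + iv_s \in \bbH$, for $1 \le s \le R$, represent the centers of the discs. For a form $g$ of weight $12$ and $|z| < 1$, put
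\[
	\tau_s(z) \coloneqq u_s + iv_s \frac{1+z}{1-z}, \qquad G_s(z) \coloneqq \frac{v_s^6 \, g(\tau_s(z))}{(1-z)^{12}} = \sum_{t \ge 0} b_{s,t}(g) (2z)^t.
\]
Then $\|g\|(\tau_s(z)) = (1 - |z|^2)^6 |G_s(z)|$. The $s$-th disc is the image of $|z| < \tanh(1/2)$, and $\tanh(1/2) < 1/2$. If $\sup \|g\| \le B$, then $|G_s| \le 150B$ on $|z| = 3/4$, and Cauchy's estimate gives
\begin{align}\label{eq:Cauchy}
	|b_{s,t}(g)| \le 150 B (2/3)^t.
\end{align}

To each of the $2^n$ sums of a subset of the basis, we attach the real and imaginary parts of its coefficients $b_{s,t}$ with $1 \le s \le R$ and $0 \le t < T$. This is a point of the cube $[-150B, 150B]^{2RT}$. Dividing every side into $2^T$ equal parts produces $2^{2RT^2} < 2^n$ cells, so two of the sums fall into the same cell. Their difference $g$ is nonzero and satisfies $\sup \|g\| \le B$, as well as $|b_{s,t}(g)| \le 600 B \cdot 2^{-T}$ for $t < T$. Using \eqref{eq:Cauchy} for $t \ge T$, we find that
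\[
	|G_s(z)| \le 600 BT \cdot 2^{-T} + 450 B (2/3)^T \ll B (2/3)^T \qquad (|z| \le 1/2). \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nonconc}
Let $M, R, T, \Omega$ be as in Lemma~\ref{lem:auxiliary}, and let $y \in Y_0(M)(\Qbar)$ have degree greater than $\psi(M)$ over $\Q$. Then the proportion $\theta$ of the Galois conjugates of $y$ that lie in $\Omega$ satisfies
\[
	\theta \ll \frac{h(y) + \log M}{T}.
\]
\end{lemma}

\begin{proof}
Take $g$ from Lemma~\ref{lem:auxiliary}, and apply Lemma~\ref{lem:charpoly} to $U = g/\Delta$. The zeros of $U$ on $Y_0(M)$ form a Galois stable set of at most $\psi(M)$ points. Hence $U(y)$ is a nonzero element of the number field $\Q(y)$. It is a root of the monic polynomial $\sum_i P_i(j(y)) X^{\psi(M) - i}$, where $P_i$ has integer coefficients and degree at most $i$. At every finite place $\mathfrak{p}$, we therefore have
\[
	|U(y)|_{\mathfrak{p}} \le \max(1, |j(y)|_{\mathfrak{p}}).
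\]
For every embedding $\sigma \colon \Q(y) \to \C$, the estimate \eqref{eq:Delta} gives
\[
	|\sigma U(y)| = |U(\sigma y)| \ll \|g\|(\sigma y) \max(1, |\sigma j(y)|).
\]
The product formula now yields
\[
	0 \le h(y) + O(1) + \frac{1}{[\Q(y) : \Q]} \sum_\sigma \log \|g\|(\sigma y) \le h(y) + O(\log M) - \theta T \log (3/2). \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We call a finitely supported positive measure $\nu$ on $Y_0(N)(\Qbar)$ \emph{symmetric} if $\nu(1) \le 1$ and $\nu$ is invariant under $\Gal(\Qbar/\Q)$ and under all $w_d$ with $d \parallel N$. After bounding the height of the zeros, we treat separately the points without complex multiplication, the CM points, and the cusps.

\subsection{The height of the zeros}

\begin{lemma}\label{lem:height}
For every newform $f$ of weight $k$ and level $N$, the measure $\overline{\nu}_f$ is symmetric, and $\overline{\nu}_f(h) \ll \log(kN)$.
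\end{lemma}

\begin{proof}
Each $f^\sigma$ is an eigenform of the Atkin--Lehner operators, so $\overline{\nu}_f$ is invariant under all $w_d$. Put $m \coloneqq k [K_f : \Q]$ and $g \coloneqq \prod_\sigma (N^k f^\sigma)^{12}$. By Lemma~\ref{lem:size}, the form $g$ satisfies the hypotheses of Lemma~\ref{lem:charpoly}, and $\sup \|g\| \le (kN)^{O(m)}$. The divisor of $U = g/\Delta^m$ on $Y_0(N)$ is $m \psi(N) \overline{\nu}_f$. Since $U$ is defined over $\Q$, the measure $\overline{\nu}_f$ is symmetric.

The norm $\prod_\gamma U \circ \gamma$ equals $P(j)$ for a nonzero polynomial $P$ with integer coefficients. The roots of $P$, counted with multiplicity, are the $j$-invariants of the zeros of $U$. By Jensen's formula, the sum of their heights is at most the mean of $\log |P|$ over the unit circle. If $|j(\tau)| = 1$, then \eqref{eq:Delta} gives
\[
	|P(j(\tau))| = \prod_\gamma \frac{\|g\|(\gamma \tau)}{\|\Delta\|(\tau)^m} \le (kN)^{O(m\psi(N))}.
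\]
Taking logarithms and dividing by $m\psi(N)$ completes the proof.
\end{proof}

\subsection{Points without complex multiplication}

The central step holds for any symmetric measure of moderate height, and it comes with a rate.

\begin{theorem}\label{thm:nonCM}
Let $A \ge 1$. Let $\nu$ be a symmetric measure on $Y_0(N)$ whose support contains no CM point, and suppose that
\[
	\log N + \nu(h) \le e^{A \omega(N)}.
\]
Then every $1$-Lipschitz function $\phi \colon Y \to [-1,1]$ with $\mu(\phi) = 0$ satisfies
\[
	|\nu(\phi \circ \pi_N)| \ll_A 2^{-\omega(N)/800}.
\]
\end{theorem}

\begin{proof}
We may assume that $\omega \coloneqq \omega(N)$ is sufficiently large in terms of $A$. Put
\[
	H \coloneqq e^{A\omega}, \qquad r \coloneqq \lfloor \omega/100 \rfloor, \qquad \varepsilon \coloneqq 2^{-r/8},
\]
and let $M$ be the product of the $r$ smallest prime powers $q > 1$ with $q \parallel N$. Then $M \ge r! \ge H^8$ and $\log M \le H$. Since $\nu$ is invariant under the $w_d$ with $d \parallel M$, we have
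\begin{align}\label{eq:average}
	\nu(\phi \circ \pi_N) = \nu \bigl( (\cA_M \phi) \circ \pi_{N,M} \bigr).
\end{align}
We will show that the integrand on the right is at most $2\varepsilon$ in absolute value outside a set of small $\nu$-measure.

\emph{Step 1. Exceptional points.} Consider the following subsets of the support of $\nu$:
\begin{align*}
	Z_1 &\coloneqq \{x : h(x) > H^2\}, \qquad Z_2 \coloneqq \{x : |j(x)| > \exp(H^2)\},\\
	Z_3 &\coloneqq \{x : h(x) \le H^2, \ [\Q(j(x)) : \Q] \le \psi(M)\}.
\end{align*}
Galois invariance gives $\nu(\log^+ |j|) \le \nu(h) \le H$. Hence $\nu(Z_1) \le 1/H$ and $\nu(Z_2) \le 1/H$.

To bound $\nu(Z_3)$, we use the isogeny theorem in the form given by Gaudron--R\'{e}mond~\cite[Th\'{e}or\`{e}me 1.4]{GR}. It states that if elliptic curves $E_1, E_2$ over a number field $K$ are isogenous over $\Qbar$, then they are linked over $\Qbar$ by an isogeny of degree at most
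\[
	10^{13} [K : \Q]^2 \max(h_F(E_1), \log [K : \Q], 1)^2.
\]
Here $h_F$ is the stable Faltings height, which is at most one twelfth of the Weil height of the $j$-invariant, plus an absolute constant (see~\cite{Silverman}).

Suppose that $w_d x$ and $w_{d'} x$ both lie in $Z_3$. Their elliptic curves are linked by a cyclic isogeny of degree $d * d'$. As they have no complex multiplication, this isogeny generates the group of homomorphisms between them, so its degree is minimal. Both curves have models over a field of degree at most $\psi(M)^2 \le M^4$. Consequently $d * d' \ll M^8 (H^2 + \log M)^2$, and so $d * d' \le M^9$. Every prime power $q > 1$ with $q \parallel N$ and $q \nmid M$ is at least $M^{1/r}$, so at most $9r$ of them divide $d * d'$. Thus
\[
	\omega(d * d') \le 10r \le \omega/10.
\]
For each $x$, the set $\{d \parallel N : w_d x \in Z_3\}$ is therefore contained in a Hamming ball of radius $\omega/10$ in $(\Z/2\Z)^\omega$. By the invariance of $\nu$ and Hoeffding's inequality,
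\[
	\nu(Z_3) = \int 2^{-\omega} \#\{d \parallel N : w_d x \in Z_3\} \, \dd \nu(x) \le 2^{-\omega} \sum_{i \le \omega/10} \binom{\omega}{i} \le e^{-\omega/4}.
\]

\emph{Step 2. Covering the set of large deviations.} The set
\[
	\Omega \coloneqq \{ y \in Y_0(M) : |j(y)| \le \exp(H^2), \ |\cA_M \phi(y)| > 2\varepsilon \}
\]
is relatively compact. Choose a maximal subset of $\Omega$ whose points have mutual distances at least $1$, and let $R$ be its cardinality. The discs of radius $1$ about these points cover $\Omega$. The discs of radius $\varepsilon$ about them are disjoint, and $|\cA_M \phi| > \varepsilon$ on each, because $\cA_M \phi$ is $1$-Lipschitz.

Each of the smaller discs has area $\gg \varepsilon^2 H^{-4}$. Indeed, its area is at least that of its image in $Y$. The center of the image is represented by a point $\tau$ of the standard fundamental domain with $v \ll H^2$. The Euclidean square of side $\varepsilon/2$ with lower left corner $\tau$ lies within distance $\varepsilon$ of $\tau$, has area $\gg \varepsilon^2 H^{-4}$, and maps to $Y$ with bounded multiplicity.

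The area of $Y_0(M)$ is $\pi \psi(M)/3$. Since $2^{-r/4} = \varepsilon^2$, Lemma~\ref{lem:moments} and Markov's inequality give, for every even $n$,
\[
	R \varepsilon^2 H^{-4} \ll \psi(M) \, \mu_M \{ |\cA_M \phi| > \varepsilon \} \le \psi(M) c_n^n \varepsilon^n.
\]
As $\varepsilon \le 2^{-\omega/1600}$, we can fix $n$, depending only on $A$, such that $\varepsilon^{n-2} \le H^{-11}$. Then $R \ll_A \psi(M) H^{-7}$. In particular, the integer $T \coloneqq \lfloor H^3 \rfloor$ satisfies $5RT^2 \le \psi(M)$.

\emph{Step 3. Conclusion.} The restriction of $\nu$ to the complement of $Z_1 \cup Z_3$ is a combination of uniform probability measures on Galois orbits, with total weight at most $1$. The map $\pi_{N,M}$ sends each of them to the uniform measure on the orbit of a point $y$ of degree greater than $\psi(M)$ with $h(y) \le H^2$. If $\Omega$ is nonempty, Lemma~\ref{lem:nonconc} shows that the proportion of this orbit in $\Omega$ is $\ll (H^2 + \log M)/T \ll 1/H$. In any case,
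\[
	\nu \bigl( \pi_{N,M}^{-1}(\Omega) \setminus (Z_1 \cup Z_3) \bigr) \ll 1/H.
\]
The integrand on the right of \eqref{eq:average} is bounded by $1$, and it is bounded by $2\varepsilon$ on the part of the support outside $Z_2 \cup \pi_{N,M}^{-1}(\Omega)$. We conclude that
\[
	|\nu(\phi \circ \pi_N)| \le 2\varepsilon + O(1/H) + e^{-\omega/4} \ll 2^{-\omega/800}. \qedhere
\]
\end{proof}

\subsection{CM points}

For a negative discriminant $D$, let $\mathcal{O}_D \subset \C$ be the order of discriminant $D$, and let $\Lambda_D \subset Y$ be the set of elliptic curves with endomorphism ring $\mathcal{O}_D$. This set is a single Galois orbit. Let $\lambda_D$ be the uniform probability measure on it. By the theorem of Duke~\cite{Duke}, extended to all discriminants by Clozel--Ullmo~\cite{CU}, the measures $\lambda_D$ converge weakly to $\mu$ as $D \to -\infty$. It remains to show that small discriminants carry little mass.

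\begin{lemma}\label{lem:CM}
Every symmetric measure $\nu$ on $Y_0(N)$ satisfies $\nu(\pi_N^{-1}(\Lambda_D)) \le 2^{-\omega_D(N)}$.
\end{lemma}

\begin{proof}
Suppose that $w_d x$ and $w_{d'} x$ both lie over $\Lambda_D$. Then there are lattices $L \subset L'$ in $\C$, both stable under $\mathcal{O}_D$, such that $L'/L$ is cyclic of order $d * d'$. If $\left(\frac{D}{p}\right) = -1$, then the $p$-torsion of $L'/L$ is a vector space over $\mathcal{O}_D/p\mathcal{O}_D \simeq \mathbb{F}_{p^2}$. Since it is also a cyclic group, it is trivial. Thus no such $p$ divides $d * d'$. For each $x$, the proportion of $d \parallel N$ for which $w_d x$ lies over $\Lambda_D$ is therefore at most $2^{-\omega_D(N)}$. Integrating this bound against $\nu$ proves the lemma.
\end{proof}

We can now prove \eqref{eq:main}. By uniform approximation, subtraction of the mean and rescaling, it suffices to show that $\overline{\nu}_f(\phi \circ \pi_N) \to 0$ for every $1$-Lipschitz function $\phi \colon Y \to [-1,1]$ with $\mu(\phi) = 0$. Write $\overline{\nu}_f = \nu' + \nu''$, where $\nu''$ is the restriction to the CM points. Both summands are symmetric.

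Condition (b) implies that $\omega(N) \to \infty$. By Lemma~\ref{lem:height} and condition (a),
\[
	\log N + \nu'(h) \ll \log(kN) \le e^{\omega(N)/c}.
\]
Hence Theorem~\ref{thm:nonCM} eventually applies to $\nu'$ with $A = 1 + 1/c$, and $\nu'(\phi \circ \pi_N) \to 0$.

By Galois invariance, $\pi_{N*} \nu'' = \sum_D m_D \lambda_D$ with $m_D \ge 0$ and $\sum_D m_D \le 1$. For any $B > 0$, Lemma~\ref{lem:CM} gives
\[
	|\nu''(\phi \circ \pi_N)| \le \sum_{|D| \le B} 2^{-\omega_D(N)} + \sup_{|D| > B} |\lambda_D(\phi)|.
\]
For fixed $B$, the first term tends to $0$ by (b). The second tends to $0$ as $B \to \infty$. This proves \eqref{eq:main}.

\begin{remark}
Condition (b) cannot be dropped for general symmetric measures. If $N$ is a product of primes $p \equiv 1 \pmod 4$, then the uniform measure on the elliptic points of order $2$ of $Y_0(N)$ is symmetric and has bounded height, but it lies entirely over $j = 1728$.
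\end{remark}

\subsection{Cusps}

By the valence formula,
\[
	1 - \nu_f(1) = \frac{12}{k\psi(N)} \sum_{\mathfrak{c}} \ord_{\mathfrak{c}}(f),
\]
where $\mathfrak{c}$ runs through the cusps and the order is taken in the local parameter. There are at most $\sigma_0(N) \sqrt{N} = o(\psi(N))$ cusps, where $\sigma_0$ is the divisor function. If $N$ is squarefree, then the Atkin--Lehner involutions permute the cusps transitively, so every newform of level $N$ has order $1$ at each cusp. If $f = f_E$, then $\ord_{\mathfrak{c}}(f)$ is the ramification index of $\Phi_E$ at $\mathfrak{c}$, which divides $24$ by the theorem of Corbett--Saha~\cite{CS}. In both cases $\overline{\nu}_f(1) \to 1$, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Applications}\label{sec:applications}

For an elliptic curve $E/\Q$ of conductor $N$, let $e(\Phi_E, x)$ be the ramification index of the modular parametrization at $x$. The critical points of $\Phi_E$ define a measure on $Y$ by
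\[
	\rho_E \coloneqq \frac{6}{\psi(N)} \sum_{x \in Y_0(N)} (e(\Phi_E, x) - 1) \, \delta_{\pi_N(x)}.
\]
The coefficient $e(\Phi_E, x) - 1$ is the order of the differential $f_E(\tau) \dd \tau$ at $x$, which equals $\ord_x(f_E)/e_x - (1 - 1/e_x)$. Since there are at most $2^{\omega(N) + 1}$ elliptic points, we have
\begin{align}\label{eq:critical}
	|\rho_E(\phi) - \nu_{f_E}(\phi \circ \pi_N)| \le \frac{12 \cdot 2^{\omega(N)}}{\psi(N)} \sup |\phi|,
\end{align}
and the right-hand side tends to $0$ as $N \to \infty$. Theorem~\ref{thm:main} thus shows that $\rho_E \to \mu$ along every sequence of curves whose conductors satisfy (a) and (b). We verify these conditions in three families by Tur\'{a}n's second moment method~\cite{Turan}.

\subsection{Prime factors of the level in a family}

Let $\cF$ be an infinite set with a height function $\hgt \colon \cF \to [1, \infty)$ such that the sets $\cF(X) \coloneqq \{\xi \in \cF : \hgt(\xi) \le X\}$ are finite. Let $\mathbb{P}_X$ be the uniform probability measure on $\cF(X)$. A subset $\cG \subset \cF$ has density one if $\mathbb{P}_X(\cG) \to 1$ as $X \to \infty$. Suppose that each $\xi \in \cF$ has a level $N(\xi) \in \Z_{>0}$, bounded by a fixed polynomial in $\hgt(\xi)$. In this subsection, implied constants may depend on the family.

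\begin{lemma}\label{lem:Turan}
Suppose that for every prime $p > p_0$ we are given a subset $\cF_p \subset \{\xi \in \cF : p \mid N(\xi)\}$ and a number $\kappa_p = 1/p + O(1/p^2)$. Suppose also that, for some $\delta > 0$,
\[
	\mathbb{P}_X(\cF_p) = \kappa_p + O(X^{-2\delta}), \qquad \mathbb{P}_X(\cF_p \cap \cF_{p'}) = \kappa_p \kappa_{p'} + O(X^{-2\delta})
\]
for all distinct primes $p, p'$ in $(p_0, X^\delta]$. Then there is a subset $\cG \subset \cF$ of density one along which, as $\hgt(\xi) \to \infty$, condition \textup{(b)} holds and eventually $\omega(N) \ge \frac{1}{5} \log \log N$.
\end{lemma}

\begin{proof}
Fix a negative discriminant $D$. Let $W(\xi)$ be the number of primes $p \in (p_0, X^\delta]$ with $\left(\frac{D}{p}\right) = -1$ and $\xi \in \cF_p$, so that $W(\xi) \le \omega_D(N(\xi))$. By the hypotheses and Mertens' theorem in arithmetic progressions, $W$ has mean $\frac{1}{2} \log \log X + O_D(1)$ and variance $O_D(\log \log X)$ under $\mathbb{P}_X$. By Chebyshev's inequality, the set
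\[
	\cG_D \coloneqq \{ \xi \in \cF : \hgt(\xi) \ge 3, \ \omega_D(N(\xi)) \ge \tfrac{1}{4} \log \log \hgt(\xi) \}
\]
has density one.

Enumerate the discriminants as $D_1, D_2, \dots$, and put $\cG^{(i)} \coloneqq \cG_{D_1} \cap \dots \cap \cG_{D_i}$. Choose an increasing sequence $X_i \to \infty$ such that $\mathbb{P}_X(\cG^{(i)}) \ge 1 - 1/i$ for $X \ge X_i$, and set
\[
	\cG \coloneqq \bigcup_{i \ge 1} \bigl( \cG^{(i)} \cap \cF(X_{i+1}) \bigr).
\]
For $X_i \le X \le X_{i+1}$, we have $\mathbb{P}_X(\cG) \ge 1 - 1/i$, so $\cG$ has density one. Moreover, $\cG \setminus \cG_D$ is finite for every $D$. Both assertions follow, since $\omega(N) \ge \omega_D(N)$ and $N$ is polynomially bounded in the height.
\end{proof}

\subsection{All newforms of almost all levels}

We first take $\cF$ to be the set of levels itself.

\begin{corollary}\label{cor:levels}
There is a set $\mathcal{N} \subset \Z_{>0}$ of density one with the following property. Fix $B \ge 1$, and let $f$ run through any sequence of newforms of level $N \in \mathcal{N}$ and weight $k \le \exp((\log N)^B)$, with $N \to \infty$. Then \eqref{eq:main} holds. If the levels are squarefree and the forms have rational coefficients, then $\pi_{N*} \nu_f$ converges weakly to $\mu$.
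\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:Turan} with $\hgt(N) = N$, $\cF_p = p\Z_{>0}$, $\kappa_p = 1/p$ and $\delta = 1/2$. The bound on the weight gives $\log \log (kN) \ll_B \log \log N$, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Elliptic curves ordered by height}

Every elliptic curve over $\Q$ has a unique model $y^2 = x^3 + ax + b$ with $a, b \in \Z$ such that no prime $p$ satisfies both $p^4 \mid a$ and $p^6 \mid b$. Its height is $\max(4|a|^3, 27b^2)$.

\begin{corollary}\label{cor:curves}
There is a set of elliptic curves over $\Q$, of density one with respect to the height, along which $\rho_E$ converges weakly to $\mu$.
\end{corollary}

\begin{remark}
The ramification divisor of $\Phi_E$ has degree $2g - 2 \sim \psi(N)/6$, where $g$ is the genus of $X_0(N)$. The corollary therefore says that, along this set of curves, the proportion of critical points of $\Phi_E$ lying over a fixed Borel set $V \subset Y$ with boundary of measure zero tends to $\frac{3}{\pi} \int_V v^{-2} \, \dd u \, \dd v$. Here critical points are counted with multiplicity.
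\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
The pairs $(a,b)$ as above have positive density among all integer pairs. We may therefore take $\cF$ to be the set of all $(a,b) \in \Z^2$ with $4a^3 + 27b^2 \neq 0$, with the same height and with the conductor as level. The conductor divides $16(4a^3 + 27b^2)$, so it is at most $32$ times the height.

For $p \ge 5$, let $\cF_p$ be the set of pairs with $p \mid 4a^3 + 27b^2$ and $p \nmid a$. These curves have multiplicative reduction at $p$. The condition selects the $p-1$ classes $(-3t^2, 2t^3)$ modulo $p$ with $t \not\equiv 0$, so we put $\kappa_p \coloneqq (p-1)/p^2$. Apart from $O(X^{1/6})$ singular pairs, $\cF(X)$ is the set of integer points in a box with sides $\asymp X^{1/3}$ and $\asymp X^{1/2}$. For $m \le X^{1/5}$, a union of $l \le m$ classes modulo $m$ thus has probability $l/m^2 + O(X^{-1/3})$. Hence Lemma~\ref{lem:Turan} applies with $\delta = 1/10$, and the result follows from Theorem~\ref{thm:main} and \eqref{eq:critical}.
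\end{proof}

\subsection{Quadratic twists}

In the last family, the conductors are far from squarefree. We write $E^{(t)}$ for the quadratic twist of $E$ by a nonzero integer $t$.

\begin{corollary}\label{cor:twists}
For every elliptic curve $E/\Q$, there is a set of squarefree integers $t$, of relative density one, along which $\rho_{E^{(t)}}$ converges weakly to $\mu$ as $|t| \to \infty$.
\end{corollary}

\begin{proof}
Since the squarefree integers have positive density, we may take $\cF = \Z \setminus \{0\}$ with $\hgt(t) = |t|$. The level of $t$ is the conductor of $E^{(t)}$, which is $\ll_E t^2$. Let $p$ be an odd prime of good reduction for $E$, and let $\cF_p$ be the set of $t$ that are divisible by $p$ but not by $p^2$. For such $t$, the curve $E^{(t)}$ has additive reduction at $p$. By inclusion--exclusion, the hypotheses of Lemma~\ref{lem:Turan} hold with $\kappa_p = 1/p - 1/p^2$ and $\delta = 1/2$. We conclude by Theorem~\ref{thm:main} and \eqref{eq:critical}.
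\end{proof}

\end{document}
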